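\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Uad}{U_{\textup{ad}}}
\newcommand{\Kad}{K_{\textup{ad}}}
\newcommand{\LO}{L^2(\Omega)}
\newcommand{\HO}{H^1_0(\Omega)}
\newcommand{\DA}{\mathcal D}
\newcommand{\nI}[1]{\left\|#1\right\|_I}
\newcommand{\nD}[1]{\left|#1\right|_I}
\newcommand{\Pk}{\Pi_k}
\newcommand{\Ik}{\mathcal I_k}
\newcommand{\dt}{\partial_t}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\meas}{meas}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\numberwithin{equation}{section}

\title{Second order Petrov-Galerkin time stepping for parabolic optimal
control problems with singular arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

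\begin{document}
\maketitle

{\small {\bf Abstract:}
We study tracking problems for a semilinear heat equation with box
constrained, time-dependent control amplitudes and without Tikhonov term.
Their solutions may jump and may contain singular arcs. We combine a
Petrov-Galerkin Crank-Nicolson scheme with variational discretization of the
primitive of the control. A supercloseness estimate, uniform over all
admissible controls, gives the order $\mathcal O(k^2+h^2)$ for this primitive
and for the state. The time grid is arbitrary and nothing is assumed about
the switching structure. For linear equations the result requires only
regular data, for semilinear ones also a second order condition. For
actuators with disjoint supports and under the strengthened Legendre-Clebsch
condition, the discrete controls are step functions of bounded variation and
converge with order one in $L^1$, also on singular arcs. An example shows that
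both orders in time are sharp.}\\[2mm]
{\small {\bf AMS Subject Classification:} 49K20, 49M25, 65M15, 65M60.}

\section{Introduction}
This paper establishes second order error bounds for a discretization of
parabolic optimal control problems without control costs. The optimal control
of such a problem may jump between its bounds. It may also run between them on
singular arcs, where the switching function vanishes identically. Our scheme
is not told where this happens, and its analysis makes no assumption on the
number or the type of the arcs.

We start from an idea of von Daniels, Hinze and Vierling \cite{DHV}, who build
on \cite{MV}. They use piecewise constant states and continuous, piecewise
linear test functions, leave the control undiscretized as in \cite{Hinze}, and
exploit that the discrete state is superclose to the interval means of the
exact one. Their proof of second order convergence uses the Tikhonov term
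twice: it makes the optimal control Lipschitz continuous, and it provides
coercivity. Without that term both properties are lost for the control $u$,
but they survive for its primitive $U(t)=\int_0^tu\,ds$, the variable
introduced for singular problems by Goh \cite{Goh}, see \cite{ABK} for
parabolic equations. We therefore let $U$ play the role of the control. The
price is that the \emph{derivative} of the switching function must be
approximated with second order. We show that the discrete state and adjoint
equations of \cite{DHV} achieve this, once an explicit term is added on each
time interval.

The closest earlier work is \cite{DH}, where the scheme of \cite{DHV} is
applied to a Tikhonov regularization of the linear problem. The rates obtained
there for the limit problem need source or measure conditions, and the
regularization parameter is coupled to the mesh sizes. Semilinear problems
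without Tikhonov term are treated in \cite{CMR} with the implicit Euler
scheme. For ordinary differential equations, order two is reached in \cite{SV}
for linear-quadratic problems with bang-bang solutions. Felgenhauer \cite{Fel}
proves order one in $L^1$ for a discretized optimality system if the solution
has bang-singular-bang structure. Shooting and switch point methods
\cite{ABM,AH} take the sequence of arcs as an input. To our knowledge it has
been open whether second order can be guaranteed in the presence of singular
arcs without such information. Our contributions are as follows.
\begin{itemize}
\item Theorem \ref{T:main} answers this question. With the maximal time step
$k$ and the spatial mesh size $h$ it states that
\[
\|\bar U-\bar U_{kh}\|_{L^2(0,T,\R^D)}
+\|\bar y-\hat y_{kh}\|_{L^2(0,T,\LO)}\le C(k^2+h^2).
\]
The cost of the discrete control exceeds the optimal one by at most
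$C(k^2+h^2)^2$. No regularization and no coupling of $k$ and $h$ is needed.
\item Corollary \ref{C:bang} gives the order $k^2+h^2$ in $L^1$ for bang-bang
controls under the usual measure condition.
\item Theorem \ref{T:control} shows, for a single actuator or disjointly
supported ones, that the discrete controls do not oscillate and that
\[
\|\bar u-\bar u_{kh}\|_{L^1(0,T,\R^D)}\le Ck,
\]
again for an arbitrary switching structure.
\end{itemize}

The scope is limited in the following ways. The controls depend only on time.
The actuators have one more derivative than in \cite{DHV,DH}, as is customary
for Goh's transformation. The discrete problem is a variational inequality and
not a minimization problem. Its solutions are shown to be step functions only
under the hypotheses of Theorem \ref{T:control}.

Let $I=(0,T)$, and let $\Omega\subset\R^n$, $n=2,3$, be a bounded convex
polygon or polyhedron. We write $A=-\Delta$, with domain
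$\DA=H^2(\Omega)\cap\HO\hookrightarrow L^\infty(\Omega)$. The problem reads
\begin{equation}\label{OCP}\tag{$\mathbb P$}
\min_{u\in\Uad}J(u)=\frac12\|y(u)-y_d\|^2_{L^2(I,\LO)},
\end{equation}
where $y=y(u)$ is the weak solution of
\begin{equation}\label{E:state}
\dt y+Ay+F(y)=Bu:=\sum_{i=1}^Du_ig_i,\qquad y(0)=y_0,
\end{equation}
and, with real numbers $a_i<b_i$,
\[
\Uad=\{u\in L^2(I,\R^D)\mid a_i\le u_i\le b_i\text{ a.e.},\ i=1,\dots,D\}.
\]

\begin{Assumption}\label{A:data}
The functions $g_1,\dots,g_D\in\DA$ are linearly independent. We have
$y_0,\Delta y_0\in\HO$, $y_d\in H^2(I,\LO)$ and $y_d(T)\in\HO$. The function
$F\in C^3(\R)$ satisfies $F(0)=0$, and $F',F'',F'''$ are bounded.
\end{Assumption}

This assumption is in force throughout. It covers nonlinearities such as
$F(y)=y^3-y$: the states are then uniformly bounded on $\Uad$, so that $F$ can
be modified for large arguments without changing \eqref{OCP}.

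Section 2 recalls the optimality conditions and rewrites them in terms of $U$.
Section 3 provides regularity and growth estimates. In Section 4 we prove
supercloseness for the discrete state and adjoint. Section 5 contains the
discrete problem and the main results, and Section 6 shows by examples that
they are sharp.

\section{The continuous problem $(\mathbb P)$}
We denote by $\|\cdot\|$ and $(\cdot,\cdot)$ the norm and the inner product of
$\LO$. The norms of $L^2(I,\LO)$ and $L^2(I,\R^D)$ are $\nI\cdot$ and
$\nD\cdot$, the latter also for matrices, and $(\cdot,\cdot)_I$ stands for both
inner products. The letters $U$ and $V$ always denote the primitives of $u$ and
$v$ that vanish at $t=0$. The set $\Kad=\{U\mid u\in\Uad\}$ is convex and
compact in $C(\bar I,\R^D)$.

We recall some standard facts, see \cite[Chapter 5]{Tr}. Problem \eqref{OCP}
has a solution. The adjoint state $p=p(u)$ solves
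\begin{equation}\label{E:adj}
-\dt p+Ap+F'(y)p=y-y_d,\qquad p(T)=0.
\end{equation}
With the switching function $\sigma(u)=((g_i,p))_{i=1}^D$ we have
\[
J'(u)v=(\sigma(u),v)_I,\qquad
J''(u)[v,v]=\big((1-F''(y)p)z_v,z_v\big)_I,
\]
where $\dt z_v+Az_v+F'(y)z_v=Bv$ and $z_v(0)=0$. Let $\bar u$ be a local
solution, with associated $\bar y$, $\bar p$, $\bar\sigma$. Then
\begin{equation}\label{E:FONC}
(\bar\sigma,u-\bar u)_I\ge0\quad\forall\ u\in\Uad.
\end{equation}
Thus $\bar u_i=a_i$ a.e.\ where $\bar\sigma_i>0$, and $\bar u_i=b_i$ a.e.\
where $\bar\sigma_i<0$. On singular arcs, where $\bar\sigma_i=0$, this does not
determine $\bar u_i$.

For $y,p\in\LO$ we define a vector $\psi$ and a matrix $q$ by
\begin{align*}
\psi_i(t,y,p)&=(g_i,y-y_d(t)-F'(y)p)-(Ag_i,p),\\
q_{ij}(y,p)&=(g_i,(1-F''(y)p)g_j),
\end{align*}
and we set $\Psi(u)=\psi(\cdot,y(u),p(u))$ and $Q(u)=q(y(u),p(u))$. The matrix
$Q$ is the one in the generalized Legendre-Clebsch condition. By
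\eqref{E:adj},
\begin{equation}\label{E:goh}
\sigma(u)(t)=\int_t^T\Psi(u)\,ds,\qquad\text{so that}\qquad
J'(u)v=(\Psi(u),V)_I .
\end{equation}
Since the $g_i$ are bounded, we have
\begin{multline}\label{E:psilip}
|\psi(t,y,p)-\psi(t,\tilde y,\tilde p)|+|q(y,p)-q(\tilde y,\tilde p)|\\
\le C(1+\|p\|_{L^\infty(\Omega)})\|y-\tilde y\|+C\|p-\tilde p\|.
\end{multline}

For $F\neq0$ the problem need not be convex, and we use a second order
condition of the type employed in \cite{DJV}.

\begin{Assumption}\label{A:SOC}
There are $\gamma,r_0>0$ such that
\[
J'(\bar u)v+J''(\bar u)[v,v]\ge\gamma\nD V^2
\quad\text{for all }v\in\Uad-\bar u\text{ with }\nD V\le r_0.
\]
\end{Assumption}

By Lemma \ref{L:growth} below it is automatically satisfied if $F=0$.

\section{Regularity results}
From now on $C$ denotes a generic constant that is independent of $u\in\Uad$
and of the discretization. We put
\[
\mathcal W=H^2(I,\LO)\cap H^1(I,\DA)
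\]
and quote two results for the heat equation, see \cite[Section 3]{DHV} and
\cite[Proposition 2.1]{MV}.

\begin{Lemma}\label{L:heat}
Let $\dt w+Aw=f$ and $w(0)=w_0$.
\begin{enumerate}
\item If $f\in L^2(I,\LO)$ and $w_0\in\HO$, then
$w\in H^1(I,\LO)\cap L^2(I,\DA)\cap C(\bar I,\HO)$.
\item If $f\in H^1(I,\LO)$ and $f(0),w_0,\Delta w_0\in\HO$, then
$w\in\mathcal W$.
\end{enumerate}
In both cases the norm of $w$ is bounded by the norms of the data.
\end{Lemma}

If $u$ jumps, the state does not belong to $\mathcal W$. However, its
irregular part is known explicitly.

\begin{Lemma}\label{L:reg}
For $u\in\Uad$ let $\xi=y-BU$. Then
$\|\xi\|_{\mathcal W}+\|p\|_{\mathcal W}\le C$. In particular, $y$ and $p$ are
bounded in $H^1(I,\DA)\cap W^{1,\infty}(I,\LO)$ and in
$L^\infty(I\times\Omega)$. Moreover, $\Psi=\Psi(u)$ and $Q=Q(u)$ satisfy
\begin{equation}\label{E:psiprime}
\dt\Psi=Qu+\beta,\qquad\|Q\|_{H^1(I)}+\|\beta\|_{H^1(I)}\le C.
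\end{equation}
\end{Lemma}
\begin{proof}
The energy estimate and Lemma \ref{L:heat}(1) bound $y$ and $p$ in
$H^1(I,\LO)\cap C(\bar I,\HO)$. We have
\[
\dt\xi+A\xi=-ABU-F(y),\qquad\xi(0)=y_0.
\]
The right hand side is bounded in $H^1(I,\LO)$, and at $t=0$ it equals
$-F(y_0)\in\HO$. Lemma \ref{L:heat}(2) gives the bound for $\xi$, and hence
those for $y=\xi+BU$.

Now $\dt y$ is bounded in $L^2(I,L^\infty(\Omega))$. Therefore
$y-y_d-F'(y)p$ is bounded in $H^1(I,\LO)$, and its value $y(T)-y_d(T)$ at $T$
is bounded in $\HO$. Lemma \ref{L:heat}(2) with time reversed gives the bound
for $p$.

Inserting $\dt y=Bu+\dt\xi$ into $\dt\Psi$ we obtain \eqref{E:psiprime} with
\[
\beta_i=\big(g_i,(1-F''(y)p)\dt\xi-\dt y_d-F'(y)\dt p\big)-(Ag_i,\dt p).
\]
Apart from $(Ag_i,\dt^2p)$, every term of $\dt\beta_i$ is an integral over
$\Omega$ of a bounded function times either a second time derivative of
$\xi$, $p$, $y_d$, or a product of two first time derivatives of $y$, $\xi$,
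$p$. Such products are bounded in $L^\infty(I,L^1(\Omega))$, so $\dt\beta$ is
bounded in $L^2(I,\R^D)$. The derivative of $Q$ contains only first
derivatives of $y$ and $p$.
\end{proof}

The next lemma shows that $\nD U$ is the natural norm for \eqref{OCP}.

\begin{Lemma}\label{L:growth}
\begin{enumerate}
\item Let $u,\tilde u\in\Uad$ and $v=u-\tilde u$. Then
\begin{gather*}
C^{-1}\nD V\le\nI{y(u)-y(\tilde u)}\le C\nD V,\\
\nI{p(u)-p(\tilde u)}+\nD{\Psi(u)-\Psi(\tilde u)}+\nD{Q(u)-Q(\tilde u)}
\le C\nD V.
\end{gather*}
\item Assumption \ref{A:SOC} holds if $F''(\bar y)\bar p\le\theta$ a.e.\ for
some $\theta<1$.
\item Under Assumption \ref{A:SOC} there is $r>0$ such that
\begin{equation}\label{E:growth}
(\Psi(u),U-\bar U)_I\ge\frac\gamma2\nD{U-\bar U}^2
\quad\text{for }u\in\Uad\text{ with }\nD{U-\bar U}\le r.
\end{equation}
If $F=0$, one can take $r=\infty$.
\end{enumerate}
\end{Lemma}
\begin{proof}
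Both $y(u)-y(\tilde u)$ and $z_v$ solve an equation
\[
\dt z+Az+cz=Bv,\qquad z(0)=0,\qquad|c|\le\|F'\|_\infty.
\]
Integrating in time and testing with $g_i$ gives
\[
(BV(t),g_i)=(z(t),g_i)+\int_0^t(z,Ag_i+cg_i)\,ds.
\]
The Gram matrix of the $g_i$ is invertible, so $\nD V\le C\nI z$. The function
$z-BV$ solves the same equation with right hand side $-ABV-cBV$, so
$\nI z\le C\nD V$. The energy estimate for the difference of the adjoints and
\eqref{E:psilip} complete the proof of (1). Assertion (2) follows from
\eqref{E:FONC} and $\nD V\le C\nI{z_v}$.

For (3) let $v=u-\bar u$, $\delta y=y-\bar y$, $\delta p=p-\bar p$, and let
$z_v$ be taken at $\bar u$. We test the equation for $\delta y$ with
$\delta p$ and obtain
\begin{multline*}
J'(u)v-J'(\bar u)v=(\delta p,Bv)_I
=\nI{\delta y}^2-\big((F'(y)-F'(\bar y))\bar p,\delta y\big)_I\\
+\big(\delta p,F(y)-F(\bar y)-F'(y)\delta y\big)_I.
\end{multline*}
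Put $\omega=\|\delta y\|_{L^\infty(I\times\Omega)}$. By Taylor's formula and
(1), the right hand side differs from
$((1-F''(\bar y)\bar p)\delta y,\delta y)_I$ by at most $C\omega\nD V^2$.
Further, $\delta y-z_v$ solves the linearized equation with a source bounded
pointwise by $C\,\delta y^2$, so that $\nI{\delta y-z_v}\le C\omega\nD V$.
Consequently
\[
J'(u)v\ge J'(\bar u)v+J''(\bar u)[v,v]-C\omega\nD V^2 .
\]
The states are bounded in $H^1(I,\DA)$, which embeds compactly into
$C(\bar I\times\bar\Omega)$. Hence $\omega\to0$ as $\nD V\to0$, and
\eqref{E:growth} follows. For $F=0$ the remainder vanishes and $r_0$ is
arbitrary.
\end{proof}

\section{Discretization of the state and the adjoint equation}
Let $0=t_0<\dots<t_M=T$ be an arbitrary partition, with
$I_m=(t_{m-1},t_m)$, $k_m=t_m-t_{m-1}$ and $k=\max_mk_m$. We denote by $\Pk$
the operator that takes the mean over each $I_m$, and by $\Ik$ the continuous,
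piecewise linear interpolation at the $t_m$. We have $\dt\Ik w=\Pk\dt w$ and,
in every norm $L^s(I,X)$ with $1\le s\le\infty$,
\begin{equation}\label{E:interp}
\|w-\Pk w\|\le k\|\dt w\|,\qquad\|w-\Ik w\|\le k\|\dt w-\Pk\dt w\|.
\end{equation}

Let $X_h\subset\HO$ be the space of linear finite elements on a shape regular
triangulation of size $h$. We write $\pi_h$ for the $\LO$ projection, $R_h$
for the Ritz projection, and $A_h$ for the negative discrete Laplacian. For
$w\in\DA$ it is well known that
\begin{equation}\label{E:ritz}
A_hR_hw=\pi_hAw,\qquad\|w-R_hw\|\le Ch^2\|Aw\|.
\end{equation}
Throughout we abbreviate
\[
\eps=k^2+h^2 .
\]

Let $Y_{kh}$ consist of the piecewise constant, and $P_{kh}$ of the
continuous, piecewise linear functions of time with values in $X_h$. Following
\cite{DHV}, the discrete state $y_{kh}=y_{kh}(u)\in Y_{kh}$ is defined by
\begin{equation}\label{E:stated}
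-(y_{kh},\dt w)_I+(A_hy_{kh}+F(y_{kh}),w)_I=(R_hBu,w)_I+(R_hy_0,w(0))
\end{equation}
for all $w\in P_{kh}$ with $w(T)=0$. The discrete adjoint
$p_{kh}=p_{kh}(u)\in P_{kh}$ is defined by $p_{kh}(T)=0$ and
\begin{equation}\label{E:adjd}
(-\dt p_{kh}+A_hp_{kh}+F'(y_{kh})p_{kh},w)_I=(y_{kh}-y_d,w)_I
\quad\forall\ w\in Y_{kh}.
\end{equation}
As in Crank-Nicolson reconstructions \cite{AMN}, we integrate the discrete
equation and set
\begin{equation}\label{E:recon}
\xi_{kh}(t)=R_hy_0-\int_0^t\big(A_hy_{kh}+\pi_hF(y_{kh})\big)\,ds,\qquad
\hat y_{kh}=\xi_{kh}+BU.
\end{equation}
Note that $\xi_{kh}\in P_{kh}$. In \eqref{E:stated} the derivative $\dt w$
runs through all of $Y_{kh}$. Integration by parts therefore shows that
\eqref{E:stated} is equivalent to
\begin{equation}\label{E:means}
y_{kh}=\Pk(\xi_{kh}+R_hBU).
\end{equation}
On $I_m$ this reads
\[
y_{kh}+\tfrac{k_m}2\big(A_hy_{kh}+\pi_hF(y_{kh})\big)
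=\xi_{kh}(t_{m-1})+R_hB\,\Pk U .
\]
For $k\|F'\|_\infty<2$ the left hand side is strongly monotone in $y_{kh}$, and
the steps of \eqref{E:adjd} are coercive in $\Pk p_{kh}$. Thus $y_{kh}$,
$\xi_{kh}$ and $p_{kh}$ are well defined. They depend on $u$ only through
$\Pk U$, and they do so continuously.

The errors in the state and in the adjoint solve equations of the same form,
for which we need the following stability estimate.

\begin{Lemma}\label{L:stab}
There is $k_0>0$, independent of $h$, such that the following holds for
$k\le k_0$. Let $e\in P_{kh}$, $\eta\in Y_{kh}$ and $f\in L^2(I,\LO)$, and let
$|c|\le\|F'\|_\infty$. If $e(0)=0$ and
\begin{equation}\label{E:erroreq}
\dt e+A_h(\Pk e+\eta)+\pi_h\big(c\,(\Pk e+\eta)\big)=\pi_hf,
\end{equation}
then
\[
\nI e\le C\big(\nI f+\nI\eta+k\nI{A_h\eta}\big).
\]
The same is true if $e(T)=0$ and $\dt e$ is replaced by $-\dt e$.
\end{Lemma}
\begin{proof}
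Let $e_m=e(t_m)$ and $\|w\|_{-1}^2=(A_h^{-1}w,w)$. By Poincar\'e's inequality,
$\|A_h^{-1}w\|\le C\|w\|_{-1}$. We test \eqref{E:erroreq} on $I_m$ with
$A_h^{-1}\Pk e=\frac12A_h^{-1}(e_{m-1}+e_m)$. Young's inequality gives
\begin{multline*}
\|e_m\|_{-1}^2-\|e_{m-1}\|_{-1}^2+\int_{I_m}\|\Pk e\|^2dt\\
\le C\int_{I_m}\big(\|f\|^2+\|\eta\|^2\big)dt
+Ck_m\big(\|e_m\|_{-1}^2+\|e_{m-1}\|_{-1}^2\big).
\end{multline*}
For small $k$ the discrete Gronwall lemma yields
$\nI{\Pk e}\le C(\nI f+\nI\eta)$. Next we test with $\dt e$. Since
$(A_h\Pk e,\dt e)_I=\frac12\|\nabla e(T)\|^2\ge0$, we get
\[
\nI{\dt e}\le\nI{A_h\eta}+C\nI{\Pk e+\eta}+\nI f .
\]
The claim follows from $\nI e\le\nI{\Pk e}+k\nI{\dt e}$. The last assertion is
obtained by reversing time.
\end{proof}

The supercloseness result \cite[Corollary 4.3]{DHV} requires
$y\in\mathcal W$. We now extend it to all admissible controls.

\begin{Lemma}\label{L:super}
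For sufficiently small $k$ and every $u\in\Uad$,
\[
\nI{\Pk y-y_{kh}}+\nI{\Ik\xi-\xi_{kh}}+\nI{\Ik p-p_{kh}}\le C\eps .
\]
\end{Lemma}
\begin{proof}
We first collect three consequences of Lemma \ref{L:reg}, \eqref{E:interp} and
\eqref{E:ritz}. For $w\in\{\xi,p\}$ the function
$\eta_w=\Pk R_h(w-\Ik w)$ satisfies
\begin{equation}\label{E:eta}
\nI{\eta_w}\le C\eps,\qquad\nI{A_h\eta_w}\le\nI{A(w-\Ik w)}\le Ck .
\end{equation}
For $w\in\{y,p,\Ik\xi,\Ik p,\dt\xi,\dt p\}$ we have
\begin{equation}\label{E:ritz2}
\nI{w-R_hw}\le Ch^2 .
\end{equation}
For $w\in\{y,p\}$ we have
\begin{multline}\label{E:prod}
\nI{(y-\Pk y)(w-\Pk w)}\\
\le k^2\|\dt y\|_{L^2(I,L^\infty(\Omega))}\|\dt w\|_{L^\infty(I,\LO)}\le Ck^2.
\end{multline}

\emph{The state.} Let $e=R_h\Ik\xi-\xi_{kh}$, so that $e(0)=0$. The control
cancels from \eqref{E:means}, and we obtain
\begin{equation}\label{E:cancel}
R_h\Pk y-y_{kh}=\Pk(R_h\xi-\xi_{kh})=\Pk e+\eta_\xi .
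\end{equation}
Write $F(\Pk y)-F(y_{kh})=c\,(\Pk y-y_{kh})$ with $|c|\le\|F'\|_\infty$. We
apply $\pi_h\Pk$ to $\dt\xi=-Ay-F(y)$ and subtract the derivative of
$\xi_{kh}$. By \eqref{E:ritz} this gives \eqref{E:erroreq} with
$\eta=\eta_\xi$ and
\[
f=\Pk(R_h\dt\xi-\dt\xi)-c\,\Pk(y-R_hy)-\big(\Pk F(y)-F(\Pk y)\big).
\]
The linear term in the Taylor expansion of $F$ at $\Pk y$ has mean zero on
each $I_m$. Hence
\[
|\Pk F(y)-F(\Pk y)|\le C\,\Pk|y-\Pk y|^2,
\]
and $\nI f\le C\eps$ by \eqref{E:ritz2} and \eqref{E:prod}. Lemma \ref{L:stab}
and \eqref{E:eta} yield $\nI e\le C\eps$. With \eqref{E:cancel} and
\eqref{E:ritz2} this bounds the first two terms of the claim.

\emph{The adjoint.} Now let $e=R_h\Ik p-p_{kh}$ and $c=F'(y_{kh})$. Then
$e(T)=0$ and $R_h\Pk p-\Pk p_{kh}=\Pk e+\eta_p$. Applying $\pi_h\Pk$ to
\eqref{E:adj} and subtracting \eqref{E:adjd} gives the backward version of
\eqref{E:erroreq} with $\eta=\eta_p$ and
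\begin{align*}
f={}&\Pk(\dt p-R_h\dt p)+c\,\Pk(R_hp-p)+(\Pk y-y_{kh})\\
&+\big(F'(y_{kh})-F'(\Pk y)\big)\Pk p
+\big(F'(\Pk y)\Pk p-\Pk(F'(y)p)\big).
\end{align*}
The first four terms are of order $\eps$ by \eqref{E:ritz2}, the first part of
the proof and the boundedness of $p$. The last term equals
\[
-\Pk\big[(F'(y)-F'(\Pk y))(p-\Pk p)\big]-\big(\Pk F'(y)-F'(\Pk y)\big)\Pk p,
\]
which is of order $k^2$ by Taylor's formula and \eqref{E:prod}. Lemma
\ref{L:stab}, \eqref{E:eta} and \eqref{E:ritz2} finish the proof.
\end{proof}

Since $y-\hat y_{kh}=\xi-\xi_{kh}$, Lemma \ref{L:reg} and \eqref{E:interp} have
the following consequence.

\begin{Corollary}\label{C:super}
For sufficiently small $k$ and every $u\in\Uad$,
\[
\nI{y-\hat y_{kh}}+\nI{p-p_{kh}}\le C\eps,\qquad
\nI{y-y_{kh}}+\nI{p-\Pk p_{kh}}\le C(k+h^2).
\]
\end{Corollary}

\section{Variational discretization of the optimal control problem
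$(\mathbb P)$}
By \eqref{E:psiprime}, $\Psi$ has a kink wherever $u$ jumps. It can therefore
not be approximated with second order by piecewise linear functions on the
grid. But the kinks are those of $QU$, and we keep them. With the piecewise
constant matrix $Q_{kh}(u)=q(y_{kh},\Pk p_{kh})$ we define
\begin{equation}\label{E:psid}
\Psi_{kh}(u)=\Ik\psi(\cdot,\hat y_{kh},p_{kh})+Q_{kh}(u)\,(U-\Ik U)
\end{equation}
and $\sigma_{kh}(u)(t)=\int_t^T\Psi_{kh}(u)\,ds$. The function $\Psi_{kh}(u)$
is Lipschitz continuous in time, because $U-\Ik U$ vanishes at the nodes. The
discrete problem is the counterpart of \eqref{E:FONC}: find
$\bar u_{kh}\in\Uad$ such that
\begin{equation}\label{OCPd}\tag{$\mathbb P_{kh}$}
(\sigma_{kh}(\bar u_{kh}),u-\bar u_{kh})_I
=(\Psi_{kh}(\bar u_{kh}),U-\bar U_{kh})_I\ge0\quad\forall\ u\in\Uad .
\end{equation}

The control is not discretized. Nevertheless $Q_{kh}$ and the piecewise affine
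function $f_{kh}=\Psi_{kh}-Q_{kh}U$ depend only on the $2DM$ numbers that
describe $\Pk U$ and $\Ik U$. If $Q_{kh}$ is positive definite, \eqref{OCPd}
is the projection formula
\begin{equation}\label{E:proj}
\bar U_{kh}=P_{\Kad}\big(-Q_{kh}^{-1}f_{kh}\big),
\end{equation}
with the projection taken in the inner product $(Q_{kh}\,\cdot,\cdot)_I$. This
is a finite dimensional fixed point equation. One evaluation requires one
solve of \eqref{E:stated}, one of \eqref{E:adjd}, and a projection that
involves no partial differential equation.

The central estimate is the uniform consistency of \eqref{E:psid}.

\begin{Lemma}\label{L:cons}
For sufficiently small $k$ and every $u\in\Uad$,
\begin{gather}
\nD{\Ik\Psi(u)-\Ik\Psi_{kh}(u)}\le C\eps,\qquad
\nD{Q(u)-Q_{kh}(u)}\le C(k+h^2),\label{E:cons1}\\
\nD{\Psi(u)-\Psi_{kh}(u)}\le C\eps.\label{E:cons2}
\end{gather}
\end{Lemma}
\begin{proof}
For an affine function $w$ on $I_m$ with values in a Hilbert space,
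$\int_{I_m}\|w\|^2dt$ lies between $k_m/6$ and $k_m/2$ times
$\|w(t_{m-1})\|^2+\|w(t_m)\|^2$. Applying \eqref{E:psilip} at the nodes we thus
obtain
\[
\nD{\Ik\Psi-\Ik\Psi_{kh}}\le C\big(\nI{\Ik\xi-\xi_{kh}}+\nI{\Ik p-p_{kh}}\big),
\]
which is of order $\eps$ by Lemma \ref{L:super}. The estimate for $Q$ follows
from \eqref{E:psilip} and Corollary \ref{C:super}.

To prove \eqref{E:cons2} we write
\[
\Psi-\Psi_{kh}=(\Ik\Psi-\Ik\Psi_{kh})+\chi,\qquad
\chi=\Psi-\Ik\Psi-Q_{kh}(U-\Ik U).
\]
The function $\chi$ vanishes at all nodes, and by \eqref{E:psiprime}
\[
\dt\chi=(\mathrm{id}-\Pk)\big[(Q-Q_{kh})u+\beta\big].
\]
Since $u$ is bounded, we conclude that
\[
\nD\chi\le k\nD{\dt\chi}\le Ck\big(\nD{Q-Q_{kh}}+k\nD{\dt\beta}\big)\le C\eps .
\qedhere
\]
\end{proof}

Our main result follows by combining this with the growth estimate.

\begin{Theorem}\label{T:main}
Let $\bar u$ satisfy Assumption \ref{A:SOC}, and let $r$ be as in Lemma
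\ref{L:growth}. For sufficiently small $k$ and $h$, problem \eqref{OCPd} has a
solution with $\nD{\bar U_{kh}-\bar U}\le r$. Every such solution satisfies
\begin{multline}\label{E:main}
\nD{\bar U-\bar U_{kh}}+\nI{\bar y-y(\bar u_{kh})}
+\nI{\bar y-\hat y_{kh}(\bar u_{kh})}\\
+\nI{\bar p-p_{kh}(\bar u_{kh})}\le C(k^2+h^2)
\end{multline}
and
\begin{equation}\label{E:cost}
0\le J(\bar u_{kh})-J(\bar u)\le C(k^2+h^2)^2 .
\end{equation}
If $F=0$, Assumption \ref{A:SOC} is automatic and the estimates hold for all
solutions of \eqref{OCPd}.
\end{Theorem}
\begin{proof}
Let $K_r=\{U\in\Kad\mid\nD{U-\bar U}\le r\}$. Suppose that $U\in K_r$ satisfies
\begin{equation}\label{E:test}
(\Psi_{kh}(u),\bar U-U)_I\ge0,
\end{equation}
and put $v=u-\bar u$. By \eqref{E:growth} and \eqref{E:cons2},
\[
\frac\gamma2\nD V^2\le(\Psi(u),V)_I\le(\Psi(u)-\Psi_{kh}(u),V)_I
\le C\eps\nD V .
\]
Hence
\begin{equation}\label{E:key}
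\nD V\le C\eps\qquad\text{and}\qquad(\Psi(u),V)_I\le C\eps^2 .
\end{equation}

The set $K_r$ is convex and compact in $L^2(I,\R^D)$, and on it the $L^2$
topology coincides with the uniform one. The map
$U\mapsto P_{K_r}(U-\Psi_{kh}(u))$, with the $L^2$ projection $P_{K_r}$, is
therefore continuous. By Schauder's theorem it has a fixed point $U$. This
point solves the variational inequality \eqref{OCPd} with $K_r$ in place of
$\Kad$, and in particular it satisfies \eqref{E:test}. For small $\eps$,
\eqref{E:key} gives $\nD{U-\bar U}<r$. By convexity the inequality then holds
on all of $\Kad$. This proves existence.

Every solution of \eqref{OCPd} in $K_r$ satisfies \eqref{E:test}, and thus
\eqref{E:key}. Now \eqref{E:main} follows from Lemma \ref{L:growth}(1) and
Corollary \ref{C:super}. Finally,
\[
J(\bar u_{kh})-J(\bar u)=\int_0^1(\Psi(\bar u+sv),V)_I\,ds,
\qquad v=\bar u_{kh}-\bar u .
\]
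The integrand is nonnegative by \eqref{E:growth}. By Lemma \ref{L:growth}(1)
and \eqref{E:key} it satisfies, for $0\le s\le1$,
\begin{equation}\label{E:gap}
(\Psi(\bar u+sv),V)_I\le(\Psi(\bar u_{kh}),V)_I+C\nD V^2\le C\eps^2 .
\end{equation}
This gives \eqref{E:cost}.
\end{proof}

On bang arcs we obtain a rate for the control itself by the well-known
argument based on a measure condition, compare \cite{DeH,DH}.

\begin{Corollary}\label{C:bang}
In the situation of Theorem \ref{T:main}, let $S\subset I$ be measurable.
Suppose that for some index $i$ and some $\kappa>0$,
\[
\meas\{t\in S\mid|\bar\sigma_i(t)|\le\lambda\}\le C\lambda^\kappa
\quad\forall\ \lambda>0 .
\]
Then
\[
\|(\bar u-\bar u_{kh})_i\|_{L^1(S)}\le C(k^2+h^2)^{2\kappa/(1+\kappa)} .
\]
For $\kappa=1$ the order is $k^2+h^2$.
\end{Corollary}
\begin{proof}
Let $v=\bar u_{kh}-\bar u$. By \eqref{E:FONC}, $\bar\sigma_jv_j\ge0$ a.e.\ for
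every $j$. Hence \eqref{E:gap} with $s=0$ gives
$\int_I|\bar\sigma_i||v_i|\,dt\le C\eps^2$. Splitting $S$ according to whether
$|\bar\sigma_i|\le\lambda$ yields
$\|v_i\|_{L^1(S)}\le C(\lambda^\kappa+\eps^2/\lambda)$. We choose
$\lambda=\eps^{2/(1+\kappa)}$.
\end{proof}

On singular arcs, convergence of the primitives does not by itself exclude
oscillations of the controls. The next lemma does, and it also describes the
projection in \eqref{E:proj}. We write $\Var$ for the essential variation on
$I$.

\begin{Lemma}\label{L:struct}
Let $\rho>0$ and $s$ be constant on each $I_m$. Let $u:I\to[a,b]$ be measurable
and let $\sigma\in W^{2,\infty}(I)$ with $\sigma(T)=0$. Suppose that, almost
everywhere,
\[
\dt^2\sigma=\rho\,(s-u),\qquad u=a\text{ where }\sigma>0,\qquad
u=b\text{ where }\sigma<0 .
\]
Then $u$ is a step function with at most two jumps inside each $I_m$, and
\[
\Var u\le\Var s+b-a .
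\]
\end{Lemma}
\begin{proof}
Almost everywhere on $\{\sigma=0\}$ we have $\dt^2\sigma=0$, and hence $u=s$.
Fix $I_m$. If $s\le a$ on $I_m$, then $\sigma$ is concave there, and if
$s\ge b$, it is convex. If $a<s<b$, then $\sigma$ is strictly convex where it
is positive and strictly concave where it is negative. It then vanishes
between any two of its zeros in $\bar I_m$. In each case, up to two points,
$I_m$ splits into at most three intervals on which $\sigma$ is positive,
negative or zero throughout. On each of them $u$ is constant.

Let $\tilde s=\max\{a,\min\{s,b\}\}$. Consider a connected component of
$\{\sigma>0\}\subset\bar I$ that does not contain $0$. Since $\sigma$ vanishes
at both of its endpoints, $\dt^2\sigma<0$ on a subset of positive measure.
There $s<a$, and so $\tilde s=a=u$. The same argument applies to the
components of $\{\sigma<0\}$.

Remove the component of $\{\sigma\ne0\}$ that contains $0$, if there is one.
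The rest of $I$ consists of finitely many consecutive intervals on which $u$
is constant, and on each of them $\tilde s$ takes this constant value on a set
of positive measure. The variation of $u$ on this part is therefore at most
$\Var\tilde s\le\Var s$. The removed component adds at most $b-a$.
\end{proof}

\begin{Theorem}\label{T:control}
In the situation of Theorem \ref{T:main}, assume that
\begin{enumerate}
\item $g_ig_j=0$ for $i\ne j$, or $F=0$ and $(g_i,g_j)=0$ for $i\ne j$;
\item $Q(\bar u)$ is positive definite on $\bar I$;
\item $k\le C_0\min_mk_m$ and $h\le C_0k$ for a fixed $C_0\ge1$.
\end{enumerate}
Then, for sufficiently small $k$, each component of $\bar u_{kh}$ is a step
function with at most two jumps inside each $I_m$. Moreover,
\[
\Var\bar u_{kh}+\Var\bar u\le C\qquad\text{and}\qquad
\|\bar u-\bar u_{kh}\|_{L^1(I,\R^D)}\le Ck .
\]
Hypothesis (1) is void for $D=1$, and (2) is automatic for $F=0$.
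\end{Theorem}
\begin{proof}
We evaluate $Q$, $\beta$, $\Psi$, $Q_{kh}$ and $\Psi_{kh}$ at $u=\bar u_{kh}$.
By (3) we have $\eps\le Ck^2$, and every function $w$ that is constant on each
$I_m$ satisfies
\begin{equation}\label{E:inverse}
\Var w\le Ck^{-1}\nD w,\qquad\|w\|_{L^\infty(I)}\le Ck^{-1/2}\nD w .
\end{equation}

From \eqref{E:cons1}, Lemma \ref{L:growth}(1) and \eqref{E:main} we get
$\nD{Q_{kh}-\Pk Q(\bar u)}\le Ck$. By \eqref{E:inverse} and
\eqref{E:psiprime}, $Q_{kh}$ is bounded and has bounded variation. By (1) it is
diagonal, and by (2) its diagonal entries are bounded away from zero for small
$k$.

Differentiating \eqref{E:psid} gives $\dt\Psi_{kh}=Q_{kh}u+\beta_{kh}$ with the
piecewise constant function $\beta_{kh}=\dt\Ik\Psi_{kh}-Q_{kh}\Pk u$. Since
$\dt\Ik\Psi=\Pk(Qu+\beta)$, we have
\[
\beta_{kh}-\Pk\beta=\dt(\Ik\Psi_{kh}-\Ik\Psi)+\Pk\big[(Q-Q_{kh})u\big].
\]
By \eqref{E:cons1} and an inverse estimate, $\nD{\beta_{kh}-\Pk\beta}\le Ck$.
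Hence $\beta_{kh}$ is bounded and has bounded variation as well.

It follows that $s=-Q_{kh}^{-1}\beta_{kh}$ satisfies $\Var s\le C$ and
$\dt^2\sigma_{kh}=Q_{kh}(s-u)$. The sign conditions of Lemma \ref{L:struct} are
the pointwise form of \eqref{OCPd}. The lemma thus applies to each component,
and gives the asserted structure and $\Var\bar u_{kh}\le C$. Along any sequence
of discretizations with (3) and $k\to0$, \eqref{E:main} implies
$\bar u_{kh}\rightharpoonup\bar u$ in $L^2(I,\R^D)$. By lower semicontinuity,
$\Var\bar u\le C$.

Finally let $v=\bar u_{kh}-\bar u$. In the norm of $L^1(I,\R^D)$ we have
$\|v-\Pk v\|\le k\Var v$, and therefore $\|V-\Ik V\|\le k^2\Var v$. Using an
inverse estimate and \eqref{E:main} we arrive at
\[
\|v\|\le\|v-\Pk v\|+\|\dt\Ik V\|
\le k\Var v+Ck^{-1}\big(\|V\|+k^2\Var v\big)\le Ck .\qedhere
\]
\end{proof}

\section{Examples}
The following examples are analytical, and no computations are reported. They
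show that the two ingredients of the scheme are needed and that its orders in
time are sharp. We take $F=0$, $D=1$, $[a_1,b_1]=[-1,1]$, a uniform time grid,
and an eigenfunction $g_1$ with $Ag_1=\lambda g_1$. Recall from Lemma
\ref{L:growth} that the errors in $y(u)$ and in $U$ are equivalent.

\subsection{First example}
Here we show that the unmodified scheme fails on singular arcs. Let
$y_0=y_d=0$, so that $\bar u=0$. Variational discretization as in \cite{DHV},
but without Tikhonov term, minimizes $\frac12\nI{y_{kh}(u)}^2$ over $\Uad$. By
\eqref{E:means}, every admissible control with $\Pk U=0$ is a minimizer. One of
them equals $1$ on the first and the last quarter of each $I_m$, and $-1$ in
between. It satisfies
\[
\|u-\bar u\|_{L^1(I)}=T,\qquad\nD{U-\bar U}=k\sqrt{T/48}.
\]
These minimizers do not converge in $L^1$, and their states converge only with
first order.

\subsection{Second example}
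Next we show that the control must be allowed to jump between grid points. Let
$y_0=g_1$, $y_d=0$ and $T>t^*=\lambda^{-1}\ln(1+\lambda)$. The control that
equals $-1$ before $t^*$ and $0$ afterwards minimizes $\|y(t)\|$ for every
$t$. It is therefore optimal, and $(t^*,T)$ is a singular arc. If $t^*$ lies in
the middle third of some $I_m$, then scaling shows that
$\nD{U-\bar U}\ge ck^{3/2}$ for every control that is constant on $I_m$, with
an absolute constant $c>0$. Controls that are piecewise constant on the grid
thus cannot give order two, however accurately the state equation is solved.

\subsection{Third example}
Let $y_0=0$, $\bar u(t)=t/T$ and $y_d=y(\bar u)$. Then $\bar u$ is optimal and
$\bar\sigma=0$ on $I$. A step function $u$ with $N$ steps of lengths
$\ell_1,\dots,\ell_N$ satisfies
\[
\|u-\bar u\|_{L^1(I)}\ge\sum_j\frac{\ell_j^2}{4T}\ge\frac T{4N},\qquad
\nD{U-\bar U}^2\ge\sum_j\frac{\ell_j^5}{720\,T^2}\ge\frac{T^3}{720\,N^4}.
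\]
By Theorem \ref{T:control}, $\bar u_{kh}$ has at most $3T/k$ steps. Hence the
powers of $k$ in Theorems \ref{T:main} and \ref{T:control} cannot be improved,
neither for our scheme nor for any other one whose controls are step functions
with $\mathcal O(1/k)$ steps.

\end{document}
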